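\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\id}{\mathsf{id}}
\newcommand{\lin}{\multimap}
\newcommand{\toexp}{\Rightarrow}
\newcommand{\toli}{\Rrightarrow}
\newcommand{\qt}{\mathsf{qt}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\fv}{\mathsf{fv}}
\newcommand{\lv}{\mathsf{lv}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\mash}{\blacktriangleleft}

\title{Linearization via Polarized Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}

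\begin{document}
\maketitle

\begin{abstract}
The structural resource $\lambda$-calculus of Dal Lago and Olimpieri computes linear approximations of $\lambda$-terms by rewriting. We show that its exponential rule, as printed, loops on a simply typed normal form, and that splitting each type morphism into a \emph{positive} and a \emph{negative} part repairs it. The polarized calculus is strongly normalizing and confluent on all terms, $\eta$-long or not. An explicit natural number decreases at every step, and the longest reductions at order $d$ and size $m$ have as length a tower of exactly $d$ exponentials in $\Theta(m)$. Moreover, once the base type is made reflexive, no type derivation has to be supplied. \emph{Every} $\lambda$-term then has a compositional translation, which is strongly normalizing exactly when the term is, and which has a linearization, necessarily unique, exactly when the term has a normal form.
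\end{abstract}

\section{Introduction}

Linear logic~\cite{Girard} locates the difficulty of normalization in the structural rules. Without them, reduction makes proofs smaller, and a proof displays the whole cost of its own evaluation. The resource $\lambda$-calculus~\cite{Boudol}, the Taylor expansion~\cite{ER} and non-idempotent intersection types~\cite{Carvalho} carry this observation over to ordinary programs, by describing a program through its \emph{linear approximations}. Finding the approximation that accounts for the actual evaluation of a program is the problem of \emph{linearization}~\cite{Kfoury,PR23}.

Dal Lago and Olimpieri~\cite{DLO} proposed to solve this problem by rewriting. In their structural resource $\lambda$-calculus, each abstraction carries a morphism describing the structural rules applied to its variable. \emph{Exponential} reduction removes these morphisms without firing any $\beta$-redex, and \emph{linear} reduction fires the redexes that have become linear. Their main theorem states that the union of the two, \emph{structural} reduction, is strongly normalizing and confluent on $\eta$-long terms. A strongly normalizing $\lambda$-term enters the calculus through an idempotent intersection type derivation.

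Two questions suggest themselves. How long can linearization take? The argument of~\cite{DLO} uses reducibility and gives no bound, and its authors ask for a more combinatorial one. And can the input be the bare $\lambda$-term? Intersection typability is undecidable, so that a substantial part of the work is otherwise done before rewriting starts.

We answer both, but the calculus has to be amended first: under the rules of~\cite{DLO}, the translation of $\lambda x.x(\lambda z.qzz)$ lies on a cycle and has no normal form (Proposition~\ref{prop:loop}). Those rules push the whole annotation of an abstraction into its body, whereas one half of it has to travel outwards. We separate the two halves by a factorization of morphisms. The terms and types are those of~\cite{DLO}, and the amendment changes nothing when bound variables have order at most one.

For the polarized calculus we obtain the following results. Structural reduction is defined on all terms, and each step decreases an explicit natural number (Theorem~\ref{thm:sn}). It is confluent, labels included (Theorem~\ref{thm:cr}). Put $2_0(m)=m$ and $2_{d+1}(m)=2^{2_d(m)}$. For every $d\ge1$, the maximal length of a reduction from a term of order $d$ and size $m$ is $2_d(\Theta(m))$, and exponential reduction alone attains this bound (Theorem~\ref{thm:bound}). Finally, if the base type is identified with its own function type, the same rules apply to every pure $\lambda$-term. They terminate exactly on the strongly normalizing terms, and they can linearize exactly the normalizable ones (Theorem~\ref{thm:pure}). A term of System~F, for instance, is linearized directly from its erasure. The longer proofs are in the appendix.

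\section{A First Look at Loops and Polarities}\label{sec:look}

In this section only, we use the notation and the rules of~\cite{DLO}. Three of their clauses matter.
\begin{enumerate}
\item[(a)] If $f$ is not an identity, then $\lambda x^f.s\toexp\lambda x^{\id}.s\{f\}$.
\item[(b)] In $s\{f\}$, a subterm $x\vec t$ whose head has the component $\phi\lin o$ in $f$ becomes $x([\phi]\vec t\,)$. Morphisms act on abstractions by $[\phi\lin o]\lambda z^g.r=\lambda z^{g\phi}.r$.
\item[(c)] A step with type label $\phi$ in the bag of $x\vec t$ changes the type of this occurrence of $x$ along $\phi\lin o$. That morphism is composed into the annotation of the binder of $x$.
\end{enumerate}
Let $c:\seq o\to\seq{o,o}$ be the contraction. Put $A=\seq o\lin o$ and $A'=\seq{o,o}\lin o$, and
\[
p=c\lin o:A'\to A,\qquad n=\seq p\lin o:(\seq A\lin o)\to(\seq{A'}\lin o).
\]
Consider $v=\lambda z^c.q\seq z\seq z$, of type $A$, and $v'=\lambda z^{\id}.q\seq z\seq z$, of type $A'$. The simply typed, $\eta$-long normal form $\lambda x.x(\lambda z.qzz)$ is translated in~\cite{DLO} as $s_0=\lambda x^{\id}.x\seq v$.

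\begin{proposition}\label{prop:loop}
Under the rules of~\cite{DLO}, the term $s_0$ lies on a cycle of exponential steps and has no normal form.
\end{proposition}
\begin{proof}
The only redex of $s_0$ is $v$, which reduces to $v'$ with type label $p$. By (c), $s_0\toexp s_1=\lambda x^{\seq n}.x\seq{v'}$. The only redex of $s_1$ is $s_1$ itself. By (a) and (b), it reduces to $\lambda x^{\id}.x\seq{[p]v'}$. This is $s_0$, because $[p]v'=v$.
\end{proof}

The obstruction is visible in the types. In~\cite{DLO}, a step from an abstraction can only copy, erase or permute the entries of its domain. Here the linearization $\lambda x^{\id}.x\seq{v'}$ needs the new entry $\seq{A'}\lin o$. The contraction inside $n$ is a request addressed to whoever supplies $x$, so $n$ must leave the abstraction as part of the label. We shall call such morphisms negative. A morphism like $p$, when attached to an occurrence, is instead a request addressed to the arguments of that occurrence, and we shall call it positive.

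\section{Types, Morphisms, and Polarities}

Write $[k]=\{1,\dots,k\}$. Types are given by $a,b::=o\mid\vec a\lin b$, where $\vec a=\seq{a_1,\dots,a_k}$ is a possibly empty list. A \emph{list morphism}
\[
\seq{\alpha;g_1,\dots,g_l}:\seq{a_1,\dots,a_k}\to\seq{b_1,\dots,b_l}
\]
consists of an \emph{index map} $\alpha:[l]\to[k]$ and \emph{components} $g_i:a_{\alpha(i)}\to b_i$. The \emph{type morphisms} are $\id_o:o\to o$ and $\phi\lin h:(\vec b\lin a)\to(\vec a\lin b)$, for $\phi:\vec a\to\vec b$ and $h:a\to b$. Composition is given by
\[
\seq{\beta;\vec h}\seq{\alpha;\vec g}=\seq{\alpha\beta;(h_ig_{\beta(i)})_i},
\qquad
(\phi\lin h)(\psi\lin g)=\psi\phi\lin hg .
\]
These are the cartesian types and morphisms of~\cite{DLO}. We call the calculus built on them \emph{finite}.

The \emph{reflexive} calculus takes the same expressions modulo $o=\seq o\lin o$ and $\id_o=\seq{\id;\id_o}\lin\id_o$. Every type is then an arrow in exactly one way, and so is every morphism. Inductions on morphisms are carried out on the largest depth of the expressions involved, unfolding $\id_o$ when necessary; in the base case all of them are $\id_o$. Statements apply to both calculi unless we say otherwise.

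\begin{definition}[Polarity]
The morphism $\id_o$ is both positive and negative. A morphism $\seq{\alpha;\vec g}\lin h$ is \emph{positive} if all $g_i$ are negative and $h$ is positive. It is \emph{negative} if $\alpha$ is an identity, all $g_i$ are positive and $h$ is negative.
\end{definition}

By induction, both classes contain the identities and are closed under composition. We use $p$ for positive and $n$ for negative morphisms. The next lemma is a syntactic form of a factorization known in game semantics~\cite{Mellies,Clair26}.

\begin{lemma}[Factorization]\label{lem:fact}
Every type morphism factors uniquely as $g=g^+g^-$, with $g^+$ positive and $g^-$ negative. For $g=\seq{\alpha;\vec g}\lin h$ we have
\[
g^+=\seq{\alpha;(g_i^-)_i}\lin h^+,\qquad g^-=\seq{\id;(g_i^+)_i}\lin h^- .
\]
\end{lemma}
\begin{proof}
We have $(\seq{\beta;\vec n}\lin p')(\seq{\id;\vec p}\lin n')=\seq{\beta;(p_in_i)_i}\lin p'n'$. This equals $g$ iff $\beta=\alpha$, $p_in_i=g_i$ for all $i$, and $p'n'=h$. Existence and uniqueness follow by induction.
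\end{proof}

\section{Resource Terms with Indexed Occurrences}

An annotation has one index and one component for each occurrence of its variable. It will save much bookkeeping to write these data on the occurrences.

\begin{definition}[Terms]
An \emph{environment} $\Gamma$ assigns lists of types to variables. Terms and their types are given by
\[
\frac{g:\Gamma(x)_j\to b}{\Gamma\vdash x_j^g:b}
\qquad
\frac{\Gamma,x:\vec a\vdash s:b}{\Gamma\vdash\lambda x{:}\vec a.s:\vec a\lin b}
\qquad
\frac{\Gamma\vdash s:\seq{a_1,\dots,a_k}\lin b\quad(\Gamma\vdash t_i:a_i)_{i\in[k]}}{\Gamma\vdash s\seq{t_1,\dots,t_k}:b}
\]
We call $g$ the \emph{coercion} of the occurrence $x_j^g$, and $\seq{t_1,\dots,t_k}$ a \emph{bag}. If the occurrences of $x$ in $s$ are $x_{j_1}^{g_1},\dots,x_{j_l}^{g_l}$ from left to right, the \emph{annotation} of $\lambda x{:}\vec a.s$ is the list morphism $\seq{i\mapsto j_i;g_1,\dots,g_l}$ with source $\vec a$.
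\end{definition}

We work up to renaming of bound variables, and often omit identity coercions and declared lists. A term in $\Gamma$ is the same thing as a typed term $\gamma\vdash s:a$ of~\cite{DLO} together with a context morphism $\Gamma\to\gamma$, which is read off the free occurrences. Thus the context labels of~\cite{DLO} are stored in the term. The auxiliary morphisms by which that paper tracks copied, erased and permuted occurrences are composed in automatically, since an occurrence takes its index and coercion along.

\paragraph{Actions and substitution.}
Let $\phi=\seq{\alpha;\vec g}:\vec a\to\vec b$. The \emph{reindexing} $s\{\phi/x\}$ replaces each $x_j^h$ by $x_{\alpha(j)}^{hg_j}$. The \emph{action} of morphisms on terms and bags is
\begin{align*}
[h]x_j^g&=x_j^{hg}, & [\phi\lin h]\lambda x{:}\vec b.s&=\lambda x{:}\vec a.([h]s)\{\phi/x\},\\
[h](s\vec t\,)&=([\id\lin h]s)\vec t, & [\phi]\vec t&=\seq{[g_i]t_{\alpha(i)}}_i .
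\end{align*}
The \emph{substitution} $s\{\vec t/x\}$ replaces each $x_j^h$ by $[h]t_j$. Note that $[h]s$ has the same syntax tree as $s$, and also the same indices if $h$ is negative.

\begin{lemma}[Compositionality]\label{lem:comp}
Actions are functorial: $[\id]s=s$ and $[h][g]s=[hg]s$, and likewise on bags. They commute with reindexing and with substitution. Moreover,
\[
s\{\psi/x\}\{\phi/x\}=s\{\psi\phi/x\},\qquad s\{\phi/x\}\{\vec t/x\}=s\{[\phi]\vec t/x\},
\]
and $s\{\vec t/x\}\theta=s\theta\{\vec t\theta/x\}$ for every reindexing or substitution $\theta$ not involving $x$.
\end{lemma}
\begin{proof}
Each claim is an induction on $s$. First, reindexings compose and commute with actions, by associativity of composition. This gives the abstraction case of functoriality. Functoriality gives the variable cases of the commutation with substitution and of the second displayed equation. Commutation with actions gives the variable case of the last claim.
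\end{proof}

Following~\cite{TAO,Olimpieri}, let $\sim$ be the least congruence such that
\begin{equation}\label{eq:sim}
([\phi\lin\id]s)\vec t\ \sim\ s([\phi]\vec t\,).
\end{equation}
By Lemma~\ref{lem:comp}, reindexings, actions and substitutions send instances of~\eqref{eq:sim} to instances of~\eqref{eq:sim}. Hence they preserve $\sim$, and substitution does so in both arguments.

\section{The Polarized Rewrite Relations}

\subsection{Structural Reduction}

A step $s\to_hs'$ keeps the environment and is labelled by a morphism $h$ from the type of $s'$ to that of $s$. The ground steps are as follows.
\begin{itemize}
\item[(var)] $x_j^g\toexp_{g^+}x_j^{g^-}$, provided $g^+\ne\id$.
\item[(abs)] Let $\lambda x{:}\vec a.s$ have annotation $\seq{\alpha;\vec g}$, and put $\phi=\seq{\alpha;(g_i^-)_i}:\vec a\to\vec b$. Provided $\phi\neq\id$, we have $\lambda x{:}\vec a.s\toexp_{\phi\lin\id}\lambda x{:}\vec b.s'$, where $s'$ is $s$ with the $i$-th occurrence of $x$ replaced by $x_i^{g_i^+}$, for all $i$.
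\item[(lin)] $(\lambda x.s)\vec t\toli_{\id}s\{\vec t/x\}$, provided the annotation is a \emph{permutation}, that is, has a bijective index map and identity components.
\end{itemize}
\emph{Exponential} reduction $\toexp$, \emph{linear} reduction $\toli$ and their union, \emph{structural} reduction $\to$, are obtained by closing under the rules
\[
\frac{s\to_hs'}{\lambda x.s\to_{\id\lin h}\lambda x.s'}\ \text{(body)}
\qquad
\frac{s\to_{\phi\lin h}s'}{s\vec t\to_hs'([\phi]\vec t\,)}\ \text{(fun)}
\qquad
\frac{t_i\to_ht_i'}{s\vec t\to_{\id}([\psi\lin\id]s)\vec t\,'}\ \text{(arg)}
\]
In (arg), $\vec t\,'$ is $\vec t$ with $t_i'$ in place of $t_i$, and $\psi=\seq{\id;\id,\dots,h,\dots,\id}$ has $h$ in position $i$. All labels are positive, so (fun) and (arg) act on terms by negative morphisms only.

A sequence with labels $h_1,\dots,h_k$ has label $h_1\cdots h_k$. By functoriality, the three rules also hold for sequences. As in~\cite{DLO}, \emph{confluence} requires the two paths around a diagram to have equal labels. It is ordinary confluence of the relation $(g,s)\to(gh,s')$, for $s\to_hs'$, so Newman's Lemma applies.

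The normal forms for $\toexp$ are the \emph{planar} terms: those in which all annotations are identities and all free occurrences have negative coercions.

\begin{example}
The step $s_0\toexp s_1$ of Section~\ref{sec:look} is unchanged. Since $n$ is negative, (var) does not apply to $s_1$, and (abs) gives the planar term $\lambda x.x_1\seq{v'}$ with label $\seq{\id;n}\lin\id$.
\end{example}

\paragraph{Block steps.}
The exponential step of~\cite{DLO} treats a block $\lambda\overline x.s$ of an $\eta$-long term at once. In our notation, it takes the subterms $x_j^g\vec t_1\cdots\vec t_k$ with $x$ in $\overline x$, innermost first. If $g=\phi_1\lin\cdots\lin\phi_k\lin\id_o$, such a subterm becomes $x_j([\phi_1]\vec t_1)\cdots([\phi_k]\vec t_k)$. The occurrences are then renumbered from left to right.

The \emph{polarized block step} uses $g^+$ in place of $g$ and puts $g^-$ into the label. It amounts to firing (var) at these occurrences and then (abs) at the variables of the block, wherever these rules apply. So it is a nonempty sequence of our steps. So is a linear step of~\cite{DLO}, which contracts a block of linear redexes. We read the contextual rule for bags in~\cite{DLO} as reducing one element at a time.

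\subsection{Termination}

In this subsection types are finite. We interpret them by strict functionals, in the tradition of~\cite{Gandy,Vrijer,PS}. Let $D_o=\mathbb N$. Let $D_{\seq{a_1,\dots,a_k}\lin b}$ be the set of monotone maps $v:\prod_iD_{a_i}\to D_b$ that are \emph{strict}, meaning that
\[
v(\dots,y_i+1,\dots)\ge v(\dots,y_i,\dots)+1\qquad\text{for every }i.
\]
The order, the addition of a number and the multiplication by a positive integer are pointwise. Define $\bot\in D_a$ and $\nm\cdot:D_a\to\mathbb N$ by $\bot=0$ and $\nm v=v$ at type $o$, and at arrow types by
\[
\bot(\vec y)=\bot+\sum_i\nm{y_i},\qquad\nm v=\nm{v(\bot,\dots,\bot)}.
\]
For an index map or a morphism $f$, let $\delta(f)$ be $0$ if $f$ is an identity and $1$ otherwise. The \emph{cost} of $\alpha:[l]\to[k]$ at $y_1,\dots,y_k$ is
\[
\kappa_\alpha(\vec y)=\delta(\alpha)+\sum_{j\notin\operatorname{im}\alpha}\nm{y_j}.
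\]
A morphism $g:a\to b$ gives two maps $D_a\to D_b$. We use $g\cdot v$ when $g$ is a label, and the more expensive $g\ast v$ when $g$ is stored in the term. Put $\id_o\cdot v=v$ and $\id_o\ast v=2v$, and for $g=\seq{\alpha;\vec g}\lin h$ put
\begin{align*}
(g\cdot v)(\vec y)&=h\cdot v\big((g_i\cdot y_{\alpha(i)})_i\big)+\kappa_\alpha(\vec y),\\
(g\ast v)(\vec y)&=h\ast v\big((g_i\ast y_{\alpha(i)})_i\big)+2\kappa_\alpha(\vec y).
\end{align*}
Polarity enters through the next lemma. Storing a morphism that arrives from the correct side costs nothing, and releasing it on the other side gains at least one.

\begin{lemma}\label{lem:ineq}
For $p$ positive, $n$ negative and $g$ arbitrary:
\begin{enumerate}
\item $(gp)\ast v\le g\ast(p\cdot v)$ and $(ng)\ast v\le n\cdot(g\ast v)$;
\item $g^+\cdot(g^-\ast v)+\delta(g^+)\le g\ast v$ and $g^+\ast(g^-\cdot v)+\delta(g^-)\le g\ast v$.
\end{enumerate}
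\end{lemma}

A \emph{valuation} $\rho$ sends each indexed variable $x_j$ to an element of $D_{\Gamma(x)_j}$. We set
\begin{gather*}
\sem{x_j^g}_\rho=g\ast\rho(x_j),\qquad
\sem{s\vec t\,}_\rho=\sem s_\rho\big((\sem{t_i}_\rho)_i\big),\\
\sem{\lambda x.s}_\rho(\vec y)=3\sem s_{\rho,x\mapsto\vec y}+2\kappa_\alpha(\vec y)+1,
\end{gather*}
where $\alpha$ is the index map of the annotation. The \emph{measure} of $s$ is $\mu(s)=\nm{\sem s_\bot}$, where the valuation is constantly $\bot$. Let $\fv(s)$ be the set of indexed variables occurring free in $s$. No step enlarges it.

\begin{lemma}\label{lem:step}
If $s\to_hs'$, then for every valuation $\rho$,
\[
h\cdot\sem{s'}_\rho+1+\sum_{x_j\in\fv(s)\setminus\fv(s')}\nm{\rho(x_j)}\ \le\ \sem s_\rho .
\]
\end{lemma}

\begin{theorem}[Termination]\label{thm:sn}
In the finite calculus, $s\to s'$ implies $\mu(s')<\mu(s)$. Hence every structural reduction from $s$ has at most $\mu(s)$ steps.
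\end{theorem}
\begin{proof}
Apply $\nm\cdot$ to Lemma~\ref{lem:step}, and use $\nm v\le\nm{h\cdot v}$, which is~\eqref{eq:norm} in the appendix.
\end{proof}

\subsection{Confluence}

We return to both calculi. Exponential steps stay within a class of $\sim$, and such a class determines the normal form.

\begin{lemma}\label{lem:sound}
If $s\toexp^*_hs'$, then $s\sim[h]s'$.
\end{lemma}
\begin{proof}
It suffices to treat one step. For (var) and (abs) we have $s=[h]s'$. The case (body) is congruence. For (fun), $s\vec t\sim([\phi\lin h]s')\vec t\sim[h](s'([\phi]\vec t\,))$. For (arg), $s\vec t\sim s([\psi]\vec t\,')\sim([\psi\lin\id]s)\vec t\,'$.
\end{proof}

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $t_1,t_2$ be planar and $p_1,p_2$ positive. If $[p_1]t_1\sim[p_2]t_2$, then $t_1=t_2$ and $p_1=p_2$. In particular, a term has at most one exponential normal form, and all exponential reductions to it have the same label.
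\end{proposition}

\begin{theorem}[Confluence]\label{thm:cr}
Exponential and structural reduction are confluent on the terms that are strongly normalizing for $\to$. In particular, they are confluent on the whole finite calculus.
\end{theorem}
\begin{proof}
For $\toexp$ this follows from Proposition~\ref{prop:rigid}. For $\to$ we check local confluence. Two exponential steps are joined at the exponential normal form. A linear step copies and erases nothing, and it only permutes the occurrences of other variables. So of two distinct linear redexes, each has exactly one residual after the other is fired, and that residual is linear. The square closes by Lemma~\ref{lem:comp}.

It remains to join $s\toli s_1$ with $s\toexp^*_ht$, where $t$ is the exponential normal form of $s$. Mark the application contracted in $s$. Marks are carried along by actions, by exponential steps and by~\eqref{eq:sim}, and the function of a marked application is always an abstraction. Lemma~\ref{lem:sound} holds for marked terms, with the same proof.

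Define $u^\sharp$ by $((\lambda x.r)\vec u)^\sharp=r^\sharp\{\vec u^\sharp/x\}$ at marked applications, and homomorphically elsewhere. By Lemma~\ref{lem:comp}, this operation commutes with reindexing and actions. It sends an unmarked instance of~\eqref{eq:sim} to an instance of~\eqref{eq:sim}, and a marked one to an equality. So it preserves $\sim$, and $s_1=s^\sharp\sim[h]t^\sharp$.

All annotations of $t$ are permutations, and linear steps preserve this property. Hence $t\toli^*t^\sharp$. Take planar terms $w,w'$ with $s_1\toexp^*_pw$ and $t^\sharp\toexp^*_{p'}w'$. Then $[p]w\sim[hp']w'$, so $w=w'$ and $p=hp'$ by Proposition~\ref{prop:rigid}.
\end{proof}

The \emph{order} of a finite type is defined by $\ord(o)=0$ and
\[
\ord(\seq{a_1,\dots,a_k}\lin b)=\max\{1,\ord(a_1)+1,\dots,\ord(a_k)+1,\ord(b)\}.
\]

\begin{corollary}\label{cor:block}
With the polarized block step, the $\eta$-long calculus of~\cite{DLO} is strongly normalizing and confluent. With the original step, the same holds on the terms whose bound variables are declared with types of order at most $1$, and it fails at order $2$.
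\end{corollary}
\begin{proof}
Block steps are nonempty sequences of our steps, so they terminate. Free coercions are initially identities and remain negative. Hence block normal forms are normal for $\to$, and they are unique, labels included, by Theorem~\ref{thm:cr}.

A morphism out of a type of order at most $1$ is positive, since its list morphisms have only components $\id_o$. So on the stated terms the two block steps coincide. They preserve the condition, as they change declarations only by copying, erasing and permuting list entries. The failure at order $2$ is Proposition~\ref{prop:loop}.
\end{proof}

\section{On Approximations, Bounds, and Pure Terms}

The \emph{approximation} relation with ordinary $\lambda$-terms is generated by three clauses: $x_j^g\lhd x$; if $s\lhd M$ then $\lambda x.s\lhd\lambda x.M$; if $s\lhd M$ and $t_i\lhd N$ for all $i$ then $s\vec t\lhd MN$. Exponential steps preserve it.

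Call a type or an environment \emph{simple} if all lists in it are singletons. A simply typed term $M$ has a translation $\qt(M)\lhd M$ with simple type and environment, as in~\cite{DLO}:
\[
\qt(x)=x_1,\qquad\qt(\lambda x^a.M)=\lambda x{:}\seq a.\qt(M),\qquad\qt(MN)=\qt(M)\seq{\qt(N)}.
\]
The exponential normal form of $\qt(M)$ is the \emph{linearization} of $M$. The next lemma justifies the name.

\begin{lemma}[Adequacy]\label{lem:adeq}
Let $t\lhd M$ be planar in a simple environment, and let $p$ be a positive morphism from the type of $t$ to a simple type. Then $M$ has a $\beta$-normal form $N$, and $t\toli^*t'\lhd N$ for some $t'$ whose bags are singletons. In particular, each free variable occurs as often in $t$ as in $N$.
\end{lemma}
\begin{proof}
By induction on the number of nodes of $t$. If $t=(\lambda x.r)\vec u\,\vec t_1\cdots\vec t_k$, then firing the head redex gives a smaller planar term approximating the head reduct of $M$.

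If $t=\lambda x.r$, write $p=\phi\lin p'$. The components of $\phi$ are negative, so $r\{\phi/x\}$ is planar, and its environment is simple. Apply the induction hypothesis to it and $p'$. The same linear steps can be performed in $r$.

If $t=x_1^n\vec t_1\cdots\vec t_k$, then $n$ is negative with simple source. So $n=\seq{\id;p_1}\lin\cdots\lin\seq{\id;p_k}\lin n'$, where each $p_i$ is positive with simple target. Thus each $\vec t_i$ is a singleton, and the induction hypothesis applies to its element.

The last claim holds because linear steps neither copy nor erase free occurrences.
\end{proof}

\subsection{The Cost of Linearization}

Write a term $s$ of the finite calculus in full: each subterm with its type, and each coercion and each of its submorphisms with source and target. The \emph{size} $|s|$ is the number of symbols used, and the \emph{order} of $s$ is the largest order of a type that appears. Let $L_d(m)$ be the maximal length of a structural reduction from a term of order at most $d$ and size at most $m$. Let $E_d(m)$ be the same quantity for exponential reduction.

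\begin{proposition}\label{prop:upper}
There is a constant $C$ such that $\mu(s)\le2_d(C|s|)$ for all $d\ge1$ and all $s$ of order at most $d$.
\end{proposition}

\begin{theorem}[Optimal Bounds]\label{thm:bound}
For every $d\ge1$ there is $\varepsilon_d>0$ such that, for all large $m$,
\[
2_d(\varepsilon_dm)\ \le\ E_d(m)\ \le\ L_d(m)\ \le\ 2_d(Cm).
\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{thm:sn} and Proposition~\ref{prop:upper}. For the lower bound we use Church numerals. Let $\tau_0=o$ and $\tau_{i+1}=\tau_i\to\tau_i$. Define $T_i:\tau_i$ by $T_0=y$, $T_1=\lambda z.qzz$, and $T_i=\lambda f\lambda z.f(fz)$ for $i\ge2$. Put
\[
M_{d,k}=\big(T_d(T_d(\cdots(T_dT_{d-1})\cdots))\big)\,T_{d-2}\cdots T_0,
\]
with $k$ copies of $T_d$. The normal form of $M_{1,k}$ has $2^k$ occurrences of $y$, and $M_{d,k}=_\beta M_{d-1,2^k}$ for $d\ge2$. By Lemma~\ref{lem:adeq}, the linearization $t$ of $M_{d,k}$ has $2_d(k)$ occurrences of $y$.

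Let $Y=(\lambda z{:}\seq o.y_1)\seq{y_1}$. The only morphism out of $o$ is the identity, so occurrences of $y$ are never fired or altered; they are only moved, copied or erased. The reduction of $\qt(M_{d,k})$ to $t$ therefore remains valid when each $y_1$ is replaced by $Y$. At its end, each of the $2_d(k)$ copies of $Y$ makes one more exponential step, with identity label. The starting term has order $d$, and for fixed $d$ its size is $O(k)$.
\end{proof}

\subsection{Linearizing the Pure $\lambda$-Calculus}

In the reflexive calculus every $\lambda$-term has the simple type $o$. So $\qt(M)$ is defined for all $M$, with each variable declared as $\seq o$.

\begin{example}
Let $\Delta=\lambda x.x_1\seq{x_1}$, $\Delta'=\lambda x.x_1\seq{x_2}$ and $I=\lambda z.z_1$. Then $\Delta\seq I\toexp\Delta'\seq{I,I}$, which is planar. On the other hand,
\[
\Delta\seq\Delta\toexp\Delta'\seq{\Delta,\Delta}\toexp(\lambda x.x_1^{c\lin\id}\seq{x_2})\seq{\Delta',\Delta}\toexp(\lambda x.x_1\seq{x_2,x_2})\seq{\Delta',\Delta}\toexp\cdots
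\]
\end{example}

Occurrences and abstractions are called \emph{sites}. A site is \emph{active} if (var) or (abs) applies to it. An exponential step changes the syntax tree only by copying, erasing and permuting bag elements, so each site of the reduct \emph{descends} from one site of the original term. An infinite exponential reduction is \emph{fair} if no site of any of its terms has an infinite line of descendants that are all active and never fired.

A \emph{sweep} visits the sites of a term from right to left, firing each one that is active when visited. A step rearranges only bags to the right of its site, so no site is copied or erased before its visit. Hence repeated sweeps either reach a normal form or form a fair reduction.

\begin{proposition}\label{prop:pure}
Let $s\lhd M$.
\begin{enumerate}
\item[(i)] If $M$ is strongly normalizing, there is no infinite structural reduction from $s$.
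\item[(ii)] If $M$ has a normal form, there is no infinite fair exponential reduction from $s$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Linearization Without Derivations]\label{thm:pure}
Let $M$ be any $\lambda$-term, translated into the reflexive calculus.
\begin{enumerate}
\item $M$ is strongly $\beta$-normalizing iff $\qt(M)$ is strongly normalizing for $\to$, iff it is so for $\toexp$. In this case structural reduction is confluent on the reducts of $\qt(M)$.
\item $M$ has a $\beta$-normal form $N$ iff $\qt(M)$ has an exponential normal form. In this case $\toexp$ is confluent on the exponential reducts of $\qt(M)$, and repeated sweeps reach the normal form. The latter reduces linearly to an approximation of $N$ with singleton bags.
\end{enumerate}
\end{theorem}
\begin{proof}
(2) If $M$ has a normal form, then sweeps normalize every exponential reduct of $\qt(M)$, by Proposition~\ref{prop:pure}(ii). Confluence follows from Proposition~\ref{prop:rigid}. The converse and the last claim follow from Lemma~\ref{lem:adeq}.

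(1) By Proposition~\ref{prop:pure}(i) and Theorem~\ref{thm:cr}, it remains to show that $M$ is strongly normalizing if $\qt(M)$ is so for $\toexp$. Reduce $\qt(M)$ exponentially for as long as possible, never firing an abstraction whose variable does not occur. No empty list ever appears in a type or a label. Indeed, each list in the middle type of a factorization is as long as some list in the source or the target; the permitted (abs) steps create nonempty lists; and actions only bring in lists from the types of their morphisms.

We end with a term $t\lhd M$ whose bags are nonempty and in which each bound indexed variable occurs at most once. Replacing a subterm $(\lambda x.r)\vec u$ by $r\{\vec u/x\}$ preserves both properties and lowers the number of nodes. If $M\to_\beta M'$, the redex has at least one copy in $t$, because bags are nonempty. Contracting all its copies gives a smaller term $t'\lhd M'$ of the same kind. So the number of nodes of $t$ bounds the length of all reductions from $M$.
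\end{proof}

\section{Related Work}

The calculus, the division into exponential and linear steps, and the idea of linearizing by structural rule elimination are due to Dal Lago and Olimpieri~\cite{DLO}. All our remarks on their rules refer to the long version cited below. Actions and the congruence $\sim$ come from the study of rigid resource terms and intersection type distributors~\cite{TAO,Olimpieri}.

Polarized symmetries go back to Melli\`es~\cite{Mellies}. The closest use of polarity is Clairambault's~\cite{Clair26}. He builds cartesian morphisms of concurrent games from positive and negative maps, and proves combinatorially that states of innocent strategies matching up to such a morphism have expansions that match exactly. This is a semantic counterpart of the existence of linearizations. Our results concern all reduction orders of a rewriting system, and they include untyped terms.

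Kfoury~\cite{Kfoury} first linearized the pure $\lambda$-calculus, by an expansion relation that does not terminate. Semi-algorithms that infer intersection types for exactly the strongly normalizing terms have been known since~\cite{Ronchi}. Pautasso and Ronchi Della Rocca~\cite{PR26} give a recent non-idempotent one, with a unique result, after treating simple types in~\cite{PR23}. These procedures solve unification constraints. Theorem~\ref{thm:pure} uses the reduction of the calculus itself, in which every intermediate object is a typed term, and it also covers terms that are only weakly normalizing. To handle linear steps in its proof we borrow the mashup relation of~\cite{KV,CV}.

Our measure follows Gandy~\cite{Gandy}, and it charges for erased arguments as de Vrijer~\cite{Vrijer} does. The two weights given to a morphism are what makes it decrease on steps that perform no substitution. A measure for $\beta$-reduction with idempotent intersection types is given in~\cite{BRS}. The tower in Theorem~\ref{thm:bound} has the same height as Beckmann's for simply typed $\beta$-reduction~\cite{Beckmann}; see~\cite{Clair15} for linear head reduction.

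\section{Conclusion}

Once structural rules are sent in the direction given by their polarity, linearization by rewriting terminates and is confluent at all orders, and its worst case is a tower whose height is the order. The same rules linearize every normalizable pure $\lambda$-term.

We have not determined the best constant at the top of the tower. Nor do we know whether the reflexive calculus is confluent on all terms; beyond the cases of Theorems~\ref{thm:cr} and~\ref{thm:pure}, we have only shown that exponential normal forms are unique. Finally, our measure is computed with higher-type functionals, and a first-order description of it would be welcome.

\appendix
\section*{Appendix}

\subsection*{The Measure}

We start with some facts, each proved by induction on types or morphisms. The map $\nm\cdot$ is monotone and $\nm{v+k}=\nm v+k$, so $\bot\in D_a$. Every $v$ satisfies $v\ge\bot+\nm v$: at an arrow type, the induction hypothesis, monotonicity and strictness give
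\[
v(\vec y)\ge v(\bot,\dots,\bot)+\sum_i\nm{y_i}\ge\bot+\nm v+\sum_i\nm{y_i}.
\]
In particular, every monotone strict map $F$ satisfies
\begin{equation}\label{eq:strict}
\nm{F(\vec y)}\ge\sum_i\nm{y_i}.
\end{equation}
The maps $g\cdot{-}$ and $g\ast{-}$ are monotone, with $g\cdot(v+k)=g\cdot v+k$ and $g\ast(v+k)=g\ast v+2k$. Their values are strict in $y_j$: through $v$ if $j\in\operatorname{im}\alpha$, and through $\kappa_\alpha$ otherwise. By~\eqref{eq:strict},
\begin{equation}\label{eq:norm}
\nm{g\cdot v}\ge\nm v,\qquad\nm{g\ast v}\ge\nm v .
\end{equation}
Finally, $\id\cdot v=v\le\id\ast v$, and
\begin{equation}\label{eq:three}
g\cdot(3v)\le3(g\cdot v),\qquad\text{with equality if $g$ is negative.}
\end{equation}
Equality holds because a negative $\seq{\alpha;\vec g}\lin h$ has $\kappa_\alpha=0$ and $h$ negative.

\begin{proof}[Proof of Lemma~\ref{lem:ineq}]
In each item the two inequalities are proved by simultaneous induction. They are equalities at type $o$. Let $g=\seq{\alpha;\vec g}\lin h$.

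(1) Let $p=\seq{\beta;\vec n}\lin p'$ and $z_j=g_j\ast y_{\alpha(j)}$. Then
\begin{align*}
((gp)\ast v)(\vec y)&=(hp')\ast v\big(((n_ig_{\beta(i)})\ast y_{\alpha\beta(i)})_i\big)+2\kappa_{\alpha\beta}(\vec y),\\
(g\ast(p\cdot v))(\vec y)&=h\ast\big(p'\cdot v((n_i\cdot z_{\beta(i)})_i)\big)+2\kappa_\beta(\vec z)+2\kappa_\alpha(\vec y).
\end{align*}
The first summands compare by induction. An index missed by $\alpha\beta$ is either missed by $\alpha$, or equal to $\alpha(j)$ for some $j$ missed by $\beta$; in the latter case $\nm{y_{\alpha(j)}}\le\nm{z_j}$. Also $\delta(\alpha\beta)\le\delta(\alpha)+\delta(\beta)$. So $\kappa_{\alpha\beta}(\vec y)\le\kappa_\beta(\vec z)+\kappa_\alpha(\vec y)$.

Now let $n=\seq{\id;\vec p}\lin n'$ and $z_j=p_j\cdot y_j$. Then
\begin{align*}
((ng)\ast v)(\vec y)&=(n'h)\ast v\big(((g_ip_{\alpha(i)})\ast y_{\alpha(i)})_i\big)+2\kappa_\alpha(\vec y),\\
(n\cdot(g\ast v))(\vec y)&=n'\cdot\big(h\ast v((g_i\ast z_{\alpha(i)})_i)\big)+2\kappa_\alpha(\vec z),
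\end{align*}
and we conclude by induction and~\eqref{eq:norm}.

(2) By Lemma~\ref{lem:fact},
\begin{align*}
(g^+\cdot(g^-\ast v))(\vec y)&=h^+\cdot\big(h^-\ast v((g_i^+\ast(g_i^-\cdot y_{\alpha(i)}))_i)\big)+\kappa_\alpha(\vec y),\\
(g^+\ast(g^-\cdot v))(\vec y)&=h^+\ast\big(h^-\cdot v((g_i^+\cdot(g_i^-\ast y_{\alpha(i)}))_i)\big)+2\kappa_\alpha(\vec y).
\end{align*}
By induction and strictness of $v$, the value $(g\ast v)(\vec y)$ exceeds the first line by at least $\delta(h^+)+\sum_i\delta(g_i^-)+\delta(\alpha)\ge\delta(g^+)$. It exceeds the second line by at least $\delta(h^-)+\sum_i\delta(g_i^+)\ge\delta(g^-)$.
\end{proof}

An induction on $s$ shows that $\sem s_\rho$ lies in $D_a$ and is a monotone and strict function of the values $g\ast\rho(x_j)$ of its free occurrences, regarded as independent arguments. In the abstraction case, strictness in $y_j$ comes from an occurrence of $x_j$ if there is one, and from $\kappa_\alpha$ otherwise. Hence, by~\eqref{eq:strict} and~\eqref{eq:norm},
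\begin{equation}\label{eq:fv}
\nm{\sem s_\rho}\ge\sum_{x_j\in\fv(s)}\nm{\rho(x_j)}.
\end{equation}

\begin{lemma}\label{lem:neg}
If $n$ is negative, then $\sem{[n]s}_\rho\le n\cdot\sem s_\rho$.
\end{lemma}
\begin{proof}
By induction on $s$. For an occurrence this is Lemma~\ref{lem:ineq}(1). For an application, use the induction hypothesis with $\id\lin n$. Let $s=\lambda x.r$ and $n=\phi\lin n'$ with $\phi=\seq{\id;\vec p}$, and put $z_j=p_j\cdot y_j$. Lemma~\ref{lem:ineq}(1) at the occurrences of $x$, followed by the induction hypothesis, gives
\[
\sem{([n']r)\{\phi/x\}}_{\rho,x\mapsto\vec y}\le\sem{[n']r}_{\rho,x\mapsto\vec z}\le n'\cdot\sem r_{\rho,x\mapsto\vec z}.
\]
The index map $\alpha$ of the annotation is unchanged, and $\kappa_\alpha(\vec y)\le\kappa_\alpha(\vec z)$. The equality in~\eqref{eq:three} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By induction on the derivation of the step. Ground steps lose no free variable.

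\emph{(var).} This is the first inequality of Lemma~\ref{lem:ineq}(2).

\emph{(abs).} Put $z_i=g_i^-\cdot y_{\alpha(i)}$. The new index map is an identity, so
\[
\big((\phi\lin\id)\cdot\sem{\lambda x.s'}_\rho\big)(\vec y)=3\sem{s'}_{\rho,x\mapsto\vec z}+\kappa_\alpha(\vec y)+1 .
\]
The $i$-th occurrence of $x$ has value $g_i^+\ast(g_i^-\cdot y_{\alpha(i)})$ in $s'$, and $g_i\ast y_{\alpha(i)}$ in $s$. By Lemma~\ref{lem:ineq}(2) and strictness, $\sem{\lambda x.s}_\rho(\vec y)$ exceeds the displayed value by at least $\sum_i\delta(g_i^-)+\delta(\alpha)$. This is at least $1$, as $\phi\ne\id$.

\emph{(lin).} The coercions of $x$ are identities, $v\le\id\ast v$, and the annotations inside $s$ and $\vec t$ are unchanged. Hence $\sem{s\{\vec t/x\}}_\rho\le w$, where $w=\sem s_{\rho,x\mapsto\sem{\vec t\,}_\rho}$. The value of the redex is at least $3w+1$.

\emph{(body).} Let $\alpha,\alpha'$ be the index maps before and after the step. Let $X$ be the sum of the $\nm{y_j}$ over the lost variables $x_j$, and $Z$ the corresponding sum over the other lost variables. Then $\kappa_{\alpha'}(\vec y)\le\kappa_\alpha(\vec y)+1+X$. With bodies interpreted in $\rho,x\mapsto\vec y$, we get from~\eqref{eq:three}
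\begin{align*}
\big((\id\lin h)\cdot\sem{\lambda x.s'}\big)(\vec y)+1+Z
&\le3(h\cdot\sem{s'})+2\kappa_{\alpha'}(\vec y)+2+Z\\
&\le3\big(h\cdot\sem{s'}+1+X+Z\big)+2\kappa_\alpha(\vec y)+1 .
\end{align*}
By the induction hypothesis this is at most $\sem{\lambda x.s}(\vec y)$.

\emph{(fun).} Let $\phi=\seq{\alpha;\vec n}$, and let $Z$ be the sum over the variables lost in $s$. The induction hypothesis and Lemma~\ref{lem:neg} give
\begin{align*}
\sem{s\vec t\,}&\ge h\cdot\sem{s'}\big((n_i\cdot\sem{t_{\alpha(i)}})_i\big)+\kappa_\alpha(\sem{\vec t\,})+1+Z\\
&\ge h\cdot\sem{s'([\phi]\vec t\,)}+1+Z+\sum_{j\notin\operatorname{im}\alpha}\nm{\sem{t_j}} .
\end{align*}
A variable lost by the application is lost in $s$ or occurs in an erased $t_j$. In the latter case~\eqref{eq:fv} accounts for it.

\emph{(arg).} The morphism $\psi\lin\id$ is negative. By Lemma~\ref{lem:neg}, the value of the reduct is at most $\sem s(\dots,h\cdot\sem{t_i'},\dots)$. Every lost variable is lost in $t_i$, so the induction hypothesis and strictness of $\sem s$ give the claim.
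\end{proof}

\subsection*{Rigidity}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
The last sentence follows from the first claim and Lemma~\ref{lem:sound}. We prove that claim for terms that may contain \emph{tags}, drawn from an infinite set. A tagged term $\ell(s)$ has the type of $s$. Tags commute with reindexing, actions and substitution, and $\sim$ is a congruence for them. Lemma~\ref{lem:comp} is unaffected. The induction is on the number of nodes of $t_1$ other than tags.

Every term is uniquely $H[u]$, where $u$ is an occurrence or an abstraction and $H::=\square\mid H\vec t\mid\ell(H)$. Actions and $\sim$ preserve the sequence of applications and tags in $H$, the kind of $u$, and the name of its variable if $u$ is an occurrence. So $t_1$ and $t_2$ agree on these data. Below, $T$ is a context made of tags only.

\emph{Case 1: $t_i=T[\lambda x.r_i]$.} Write $p_i=\phi_i\lin h_i$. Equation~\eqref{eq:sim} relates applications only, so
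\[
[h_1](r_1\{\phi_1/x\})\sim[h_2](r_2\{\phi_2/x\}).
\]
The terms $r_i\{\phi_i/x\}$ are planar, since $\phi_i$ has negative components. By induction they are equal, and $h_1=h_2$. The occurrences of $x$ in this common term, from left to right, spell out $\phi_i$. Hence $\phi_1=\phi_2$ and $r_1=r_2$.

\emph{Case 2: the head is an occurrence.} Consider any term $H[x_j^g]$, where $H$ has bags $\vec u_1,\dots,\vec u_k$ from the inside out. Write $g=\phi_1\lin\cdots\lin\phi_k\lin h$. Associate with this term the index $j$, the morphism $h$, and the bags $[\phi_l]\vec u_l$, taken elementwise up to $\sim$. These data are invariant under $\sim$. Indeed, \eqref{eq:sim} at the $l$-th application of $H$ exchanges the pair $(\phi_l\phi,\vec u_l)$ with $(\phi_l,[\phi]\vec u_l)$, and equivalences inside bags are preserved by actions.

If $t=H[x_j^g]$ is planar, then $h$ is negative and $\phi_l=\seq{\id;(p_{le})_e}$ with all $p_{le}$ positive. The data of $[p]t$ are $j$, $ph$ and the classes of the terms $[p_{le}]u_{le}$. Lemma~\ref{lem:fact} recovers $p$ and $h$ from them. The induction hypothesis shows that the $p_{le}$ and $u_{le}$ are the same for $t_1$ and $t_2$.

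\emph{Case 3: $t_i=H_i[(T[\lambda x.r_i])\vec u_i]$.} Choose a tag $\ell$ occurring in neither term. On all terms of this form, define
\[
\big(H[(T[\lambda x.r])\vec u]\big)^\flat=H\big[T[r\{\seq{\ell(u_j)}_j/x\}]\big].
\]
By Lemma~\ref{lem:comp}, this operation commutes with actions. It also preserves $\sim$. An instance of~\eqref{eq:sim} at the displayed application becomes an equality, and one at an application of $H$ remains an instance. Equivalences inside $r$, $\vec u$ or the bags of $H$ are preserved as well. Thus $[p_1]t_1^\flat\sim[p_2]t_2^\flat$.

No binder lies above the redex, so the $t_i^\flat$ are planar. They have fewer nodes other than tags, so $p_1=p_2$ and $t_1^\flat=t_2^\flat$. Finally, $t_i$ can be read off $t_i^\flat$. The position of the redex is part of the common data. The subterms tagged by $\ell$, from left to right, give the bag $\vec u_i$ and the positions and types of $x_1,x_2,\dots$ in $r_i$.
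\end{proof}

\subsection*{The Upper Bound}

Consider ordinary simply typed terms with constants $0,1:o$ and $+:o\to o\to o$, interpreted in the full type hierarchy over $\mathbb N$. The order of a subterm is that of its type, with $\ord(A\to B)=\max\{\ord(A)+1,\ord(B)\}$. Let $\lv(P)$ be the number of occurrences of variables and constants in $P$. The following is the classical argument by degrees.

\begin{lemma}\label{lem:degree}
Let $P:o$ be closed, with all subterms of order at most $d$, where $d\ge1$. Then the value of $P$ is at most $2_d(\lv(P))$.
\end{lemma}
\begin{proof}
Let $d=1$, so that all variables and arguments have type $o$. We claim that if the free variables and the arguments of a subterm $Q$ are given values at most $K$, with $K\ge1$, then the result is at most $2^{\lv(Q)}K$. This is clear for variables and constants, and passes to abstractions. For $Q_1Q_2$, apply the claim to $Q_1$ with the bound $2^{\lv(Q_2)}K$.

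Let $d\ge2$. Define $R$ homomorphically, except that $R(Q_1Q_2)=Q'\{R(Q_2)/x\}$ when $Q_1$ has order $d$ and $R(Q_1)=\lambda x.Q'$. Then $R$ preserves values and introduces no new types. By induction $\lv(R(Q))\le2^{\lv(Q)}$, since substitution at most multiplies the numbers of leaves. The substituted terms have order less than $d$, so $R(Q)$ contains no applied abstraction of order $d$.

It follows that $R(P)$ has no subterm of order $d$. An outermost one could not be the root, an argument or a body, so it would be applied. Its head would have order $d$ too. Variables and constants have smaller order, so the head would be an applied abstraction of order $d$, a contradiction. We conclude by induction on $d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Read $\seq{a_1,\dots,a_k}\lin b$ as $a_1\to\cdots\to a_k\to b$. This does not raise orders. We transcribe the definition of $\mu(s)$ as a closed term $P:o$.

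The element $\bot\in D_a$ becomes a term with a number of leaves linear in the size of $a$. The expressions $\nm V$, $V+K$ and $3V$ become
\[
V\bot\cdots\bot,\qquad\lambda\vec z.(V\vec z+K),\qquad\lambda\vec z.(\lambda u.u+u+u)(V\vec z),
\]
and $2V$ is treated likewise. Each of these schemes uses its operands once, and adds a number of leaves linear in the size of the type. Unfolding the definition of $g\ast V$ therefore uses $V$ once. For each submorphism of $g$, it adds a number of leaves linear in the sizes of its source and target. The clause for an abstraction uses the body once, and adds a number of leaves linear in the size of its type. At each free occurrence the variable is replaced by $\bot$.

Thus $\lv(P)\le C|s|$ for an absolute constant $C$, and all subterms of $P$ have order at most $d$. Each scheme corresponds to the operation it transcribes, under the logical relation between the full hierarchy and the $D_a$ that is equality at $o$. So $P$ has value $\mu(s)$, and Lemma~\ref{lem:degree} applies.
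\end{proof}

\subsection*{Termination on Pure Terms}

We prove Proposition~\ref{prop:pure} by projecting reductions along head $\beta$-reduction. A substituted occurrence must go on storing its coercion, so we add an auxiliary constructor. For $t:a$ and $g:a\to b$, the \emph{buffer} $\B_gt$ has type $b$. Reindexing and substitution pass through it, and $[h]\B_gt=\B_{hg}t$. A buffer has two sites, with the rules
\[
\text{(out)}\ \ \B_gt\toexp_{g^+}\B_{g^-}t\ \text{ if }g^+\ne\id,
\qquad
\text{(in)}\ \ \B_gt\toexp_{\id}\B_{g^+}[g^-]t\ \text{ if }g^-\ne\id .
\]
Moreover, $t\to_pt'$ gives $\B_gt\to_{\id}\B_{gp}t'$. So a buffer \emph{receives} positive morphisms from below, as labels, and negative ones from above, as actions. After (out) its morphism is negative, and after (in) it is positive. Since both classes are closed under composition, we have:
\begin{quote}
$(\dagger)$ A buffer that receives only identities from below fires (out) at most once. A buffer that receives only identities from above fires (in) at most once.
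\end{quote}

Extend $\lhd$ by letting $\B_gt\lhd M$ whenever $t\lhd M$. Following~\cite{KV,CV}, let $\mash$ be generated by the same clauses and one more: if $M\to_\beta M'$ and $s\mash M'$, then $s\mash M$. Both relations ignore indices and morphisms, and are preserved by exponential steps. By induction on derivations, $r\mash P$ and $u_j\mash Q$ for all $j$ imply $r\{\vec u/x\}\mash P\{Q/x\}$. It follows that linear steps preserve $\mash$.

\begin{proof}[Proof of Proposition~\ref{prop:pure}]
We allow buffers, and prove (i) for $s\mash M$ and (ii) for $s\lhd M$. Suppose that a forbidden reduction from $s$ is given.

Write $s=H[u]$, where $u$ is an occurrence or an abstraction and $H::=\square\mid H\vec t\mid\B_gH$. We call $H$ the \emph{spine}. Let $m$ be the number of consecutive buffers immediately above $u$. The induction is lexicographic on three numbers: the length of the longest $\beta$-reduction from $M$ in (i), or of the leftmost one in (ii); the size of $M$; and $m$. In (i), if the derivation of $s\mash M$ uses the extra clause on the path from the root to $u$, then $s\mash M'$ for a proper reduct $M'$, and the induction hypothesis applies. So we may assume that $s$ and $M$ have the same constructors along this path, apart from buffers.

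\emph{Case 1: $M=xN_1\cdots N_k$.} The head occurrence is free, so its coercion is only ever composed with negative morphisms. It therefore fires at most once. Going up the spine, $(\dagger)$ shows that its buffers fire (out) finitely often. After that, the bags of $H$ are no longer acted upon, and each of their elements undergoes a reduction of its own. In (ii) this reduction is fair if it is infinite. By the induction hypothesis for the $N_i$, all these reductions are finite. Going down the spine, $(\dagger)$ now shows that its buffers fire (in) finitely often. So the given reduction is finite, a contradiction.

\emph{Case 2: $M=\lambda x.P$.} Here $H$ consists of buffers. By $(\dagger)$, going down, they fire (in) finitely often. After that, $u$ undergoes a reduction $\lambda x.r_0\to\lambda x.r_1\to\cdots$ of its own. It is infinite, for otherwise $(\dagger)$ would bound the (out) steps too.

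A step at the root has a label $\phi\lin\id$, where $\phi$ has negative components and $r_i=r_{i+1}\{\phi/x\}$. Let $\Phi_i$ be the composite of these $\phi$ up to stage $i$. Root steps leave $r_i\{\Phi_i/x\}$ unchanged. For negative $n$ we have $(gn)^+=g^+$ and $(gn)^-=g^-n$. With Lemma~\ref{lem:comp}, this shows that reindexing by $\Phi_i$ preserves steps and does not change which sites are active. Two root steps cannot be consecutive. So the terms $r_i\{\Phi_i/x\}$ form an infinite reduction, fair in (ii). This contradicts the induction hypothesis for $P$.

\emph{Case 3: $M=(\lambda x.P)QN_1\cdots N_k$.} Let $M'$ be the head reduct of $M$. Write $s=H'[v]$, where $v$ is the innermost application of the spine. All steps preserve this form, except a linear step contracting $v$ itself. Such a step can occur only in (i), and it produces a term $s'\mash M'$, to which the induction hypothesis applies. So we assume that there is none. We define a projection $\hat s=H'[\hat v]$ in two subcases.

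\emph{Subcase $m>0$.} Here $v=(\B_gw)\vec t$, with $g=\seq{\alpha;\vec g}\lin h$. Put
\[
\hat v=\B_h\big(w\seq{\B_{g_i}t_{\alpha(i)}}_i\big).
\]
Then $\hat s$ is related to $M$, with $m-1$ in place of $m$. The steps of $v$ project as follows, inactive sites being skipped.
\begin{itemize}
\item A step in $w$ with label $\seq{\beta;\vec n}\lin p$ turns $g$ into $\seq{\alpha\beta;(n_ig_{\beta(i)})_i}\lin hp$. It projects to the same single step in $\hat v$.
\item A step in $t_j$ with label $p$ turns $g_i$ into $g_ip$ whenever $\alpha(i)=j$. It projects to that step in each copy of $t_j$.
\item (out) at $g$ gives $(\B_{g^-}w)\seq{[g_i^-]t_{\alpha(i)}}_i$, with label $h^+$. It projects to (out) at $h$ and (in) at each $g_i$.
\item (in) at $g$ gives $(\B_{g^+}[g^-]w)\vec t$. It projects to (in) at $h$ and (out) at each $g_i$. Together these act on $w$ by $\seq{\id;(g_i^+)_i}\lin h^-=g^-$.
\end{itemize}

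\emph{Subcase $m=0$.} Here $v=(\lambda x.w)\vec t$. Let $\alpha$ be the index map of the annotation, and let $\hat v$ be $w$ with each $x_j^g$ replaced by a new buffer $\B_gt_j$. Then $\hat s$ is related to $M'$. The replacement commutes with actions, and with reindexing and substitution of the variables bound in $w$. The steps of $v$ project as follows.
\begin{itemize}
\item A step in $w$ projects to the same single step, where (var) at an occurrence of $x$ becomes (out) at its buffer.
\item A step in $t_j$ with label $p$ turns each $x_j^g$ into $x_j^{gp}$. It projects to that step in each copy of $t_j$.
\item (abs) at $\lambda x$ changes the image of each $x_j^g$ from $\B_gt_j$ to $\B_{g^+}[g^-]t_j$. It projects to (in) at each new buffer where that site is active.
\end{itemize}

In both subcases the projected sequence has the label of the original step, and $\widehat{[n]v}=[n]\hat v$. Hence steps inside $v$ have the same effect on $H'$ as their projections, and each step outside $v$ projects to the same single step. We obtain a reduction from $\hat s$.

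The lists above also assign to each site of $\hat s$ an \emph{origin} in $s$, namely the site whose firing projects to it. If a site is active, then so is its origin, by Lemma~\ref{lem:fact}, and firing the origin fires it. Origins respect descent. So a line of descendants that are always active and never fired in the projection gives such a line in the original reduction. In (ii), an infinite projection would therefore be fair.

By the induction hypothesis, the projection is finite. So from some point on, every step projects to the empty sequence. In particular, there are no more steps in $w$ or outside $v$. Let $e$ be the (out) site of $g$ if $m>0$, and the site $\lambda x$ if $m=0$. From now on $e$ fires at most once. For $m>0$ this is $(\dagger)$. For $m=0$, firing $e$ leaves an identity index map and positive coercions, and steps in $\vec t$ preserve this.

Once $e$ has stopped firing, $\alpha$ is constant and each $t_j$ undergoes a reduction of its own. If $m>0$, any two (in) steps at $g$ are separated by a step in $\vec t$, by $(\dagger)$. Hence some $t_j$ makes infinitely many steps. In (i), this contradicts the induction hypothesis for $Q$. In (ii), these steps project to the empty sequence, so $j\notin\operatorname{im}\alpha$. Then $e$ remains active forever without being fired, which contradicts fairness.
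\end{proof}

\end{document}
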